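\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A direct proof that thick families of geodesics do not embed into the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Ostrovskii proved that the Heisenberg group, a geodesic space with no bilipschitz embedding into any Banach space with the Radon-Nikod\'ym property, contains no bilipschitz image of a thick family of geodesics. We give a short self-contained proof of both properties. To exclude a thick family, we choose a geodesic whose image has almost maximal energy and apply the Pythagorean theorem and the Cauchy-Schwarz inequality. Neither Markov convexity nor differentiation on metric spaces is needed. Independently of this, we give a short proof of Ostrovskii's theorem that spaces with thick families of geodesics are not Markov convex.

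\section{Introduction}

A Banach space $X$ has the Radon-Nikod\'ym property (RNP) if and only if every Lipschitz map $\R\to X$ is differentiable almost everywhere \cite[Theorem 5.21]{BL00}. Answering a question of Johnson, Ostrovskii \cite{Ost14a} expressed this property in metric terms by means of the following notion.

\begin{definition}\label{D:Thick}
Let $u,v$ be points of a metric space $(M,d_M)$, and let $T$ be a nonempty family of {\it $uv$-geodesics}, that is, of isometric maps $[0,d_M(u,v)]\to M$ which start at $u$ and end at $v$. The family is {\it thick} if some $\alpha>0$ has the following property. Given $g\in T$ and finitely many {\it control points} in $[0,d_M(u,v)]$, one can find $\widetilde g\in T$ and
\[0=q_0<s_1<q_1<\dots<q_m<s_{m+1}<q_{m+1}=d_M(u,v)\]
such that each control point is one of the $q_i$, $g(q_i)=\widetilde g(q_i)$ for all $i$, and
\begin{equation}\label{E:alpha}
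\sum_{i=1}^{m+1}d_M(g(s_i),\widetilde g(s_i))\ge\alpha.
\end{equation}
\end{definition}

\begin{theorem}[\cite{Ost14a}]\label{T:RNP}
The Banach spaces which fail the RNP are exactly those which contain a bilipschitz image of a thick family of geodesics.
\end{theorem}

We shall not use this theorem. It leads to the question whether thick families are the only obstruction to embedding a geodesic metric space into a space with the RNP. The main result of \cite{Ost14b} says that they are not, and our purpose is to prove it in a simpler way.

\begin{theorem}[\cite{Ost14b}]\label{T:main}
There is a geodesic metric space, namely the Heisenberg group $\HH$ with its Carnot-Carath\'eodory metric, such that
\begin{itemize}
\item[{\rm(a)}] no thick family of geodesics has a bilipschitz image in $\HH$;
\item[{\rm(b)}] $\HH$ has no bilipschitz embedding into a Banach space with the RNP.
\end{itemize}
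\end{theorem}

Part (b) is due to Cheeger and Kleiner \cite{CK06} and to Lee and Naor \cite{LN06}, following Pansu \cite{Pan89} and Semmes \cite{Sem96}. We know of two earlier routes to (a). The original one goes through the following invariant.

\begin{definition}[\cite{LNP09,MN13}]\label{D:Markov}
For a Markov chain $\{Z_n\}_{n\in\Z}$, let $\{\widetilde Z_n(s)\}_{n\in\Z}$ be its copy {\it forked at time $s$}: the copy agrees with the chain up to time $s$, and then moves independently under the same transition rules. The space $M$ is {\it Markov $p$-convex} if there is $\Pi<\infty$ such that
\begin{equation}\label{E:Markov}
\sum_{k=0}^\infty\sum_{n\in\Z}
\frac{\EE\, d_M\big(f(Z_n),f(\widetilde Z_n(n-2^k))\big)^p}{2^{kp}}
\le\Pi^p\sum_{n\in\Z}\EE\, d_M(f(Z_n),f(Z_{n-1}))^p
\end{equation}
for all Markov chains and all maps $f$ from the state space to $M$.
\end{definition}

\begin{theorem}[\cite{Ost14b}]\label{T:Markov}
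If $M$ contains a thick family of geodesics, then there is no $p\in(0,\infty)$ for which $M$ is Markov $p$-convex.
\end{theorem}

In \cite{Ost14b} this is proved by building a Markov chain on an arbitrarily large collection of geodesics, whose crossings are indexed by a binary tree. Part (a) then follows from Li's theorem that $\HH$ is Markov convex \cite{Li14}. Li later obtained the sharp exponent $p=4$ from a four-point inequality and an argument of Mendel and Naor \cite{Li16}.

The second route is due to Gartland \cite[Corollary 1.5]{Gar19}. He constructs an inverse limit of graphs from the thick family, proves a differentiation theorem on it, and passes to tangent cones. His result is more general than (a): it covers products of Carnot groups and spaces with the RNP.

Our proof of (a) looks at just two geodesics. Map the family into $\HH$ and project it to the plane. If the projection of $g$ has almost maximal energy and the control points are dense enough, then the projections of $g$ and $\widetilde g$ have almost the same velocity. A Lipschitz curve in $\HH$ is recovered from this velocity by integration, so the two images stay too close for \eqref{E:alpha} to hold.

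Section \ref{S:main} contains the whole proof of Theorem \ref{T:main}, including (b) and the facts about $\HH$ that we use. Theorem \ref{T:Markov} plays no role there. Since it is of interest in itself, we give a short proof of it in Section \ref{S:Markov}.

\begin{remark}
Several ingredients have earlier sources. The choice of an almost maximal element is the classical way to find small slices of bounded sets in Hilbert space. Here it replaces the martingales used for Theorem \ref{T:RNP}, and it is related to the uniform convexity arguments for Laakso and diamond graphs \cite{LP01,JS09}. The horizontal projection is also used in \cite{Gar19}, and a proof of (a) by differentiation was anticipated in \cite[Remark 1.6]{Ost14b}. We claim no novelty for the proof of (b). It is the commutator argument of \cite{CK06,LN06}, outlined in \cite[Section 4.4]{Pan12}, written with convergence in mean. In Section \ref{S:Markov}, switching randomly between geodesics and refining by dense control points come from \cite{MN13,Ost14b}. The simplification there is to work in continuous time, where only one refinement has to be analyzed.
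\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\noindent{\bf The Heisenberg group.} For $z,w\in\R^2$ put $z\wedge w=z_1w_2-z_2w_1$, so that $|z\wedge w|\le|z||w|$. The group $\HH$ is $\R^2\times\R$ with the product
\[(z,h)(\widetilde z,\widetilde h)=(z+\widetilde z,\ h+\widetilde h+z\wedge\widetilde z).\]
A curve $(z(t),h(t))$ with Lipschitz coordinates is {\it horizontal} if $h'=z\wedge z'$ a.e., and its length is then $\int|z'|$. The Carnot-Carath\'eodory distance $d$ between two points is the infimum of the lengths of horizontal curves joining them. It is left-invariant, and for $x=(z,h)$, $\widetilde x=(\widetilde z,\widetilde h)$ it satisfies the standard estimate
\begin{equation}\label{E:box}
\tfrac13\,d(x,\widetilde x)\le|\widetilde z-z|+|\widetilde h-h-z\wedge\widetilde z|^{1/2}\le2\,d(x,\widetilde x).
\end{equation}
Indeed, by invariance we may take $x=(0,0)$. A horizontal curve of length $\ell$ from $x$ to $\widetilde x$ gives $|\widetilde z|\le\ell$ and $|\widetilde h|\le\ell^2$. Conversely, we reach $\widetilde x$ by letting the planar coordinate go around a suitably oriented square of area $|\widetilde h|/2$ and then along the segment from $0$ to $\widetilde z$.

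By \eqref{E:box}, the length metric $d$ induces the usual topology and has compact closed balls. Hence it is geodesic by the Hopf-Rinow theorem \cite[Proposition I.3.7]{BH99}.

If $(z,h):[0,1]\to(\HH,d)$ is $L$-Lipschitz, then so is $z$, and \eqref{E:box} gives
\[\big|h(s)-h(t)-z(t)\wedge(z(s)-z(t))\big|\le4L^2|s-t|^2.\]
Therefore $h$ is Lipschitz as well, and
\begin{equation}\label{E:hor}
|z'|\le L,\qquad h'=z\wedge z'\qquad\text{a.e.}
\end{equation}

\medskip
\noindent{\bf Proof of (a).} Let $T$ be a thick family of $uv$-geodesics and let $M$ be their union. Rescale so that $d_M(u,v)=1$. Suppose that $F:M\to\HH$ and $c,L>0$ satisfy
\[c\,d_M(x,y)\le d(F(x),F(y))\le L\,d_M(x,y)\qquad(x,y\in M).\]
For $g\in T$ write $F\circ g=(z_g,h_g)$. Fix $\eps>0$ and put
\[E=\sup_{g\in T}\int_0^1|z_g'|^2\le L^2.\]

Choose $g\in T$ such that $(z,h)=F\circ g$ satisfies $\|z'\|_2^2>E-\eps^2$. Step functions are dense in $L_2([0,1];\R^2)$. So there is a finite partition of $[0,1]$ into intervals with $\|Pz'\|_2^2>E-\eps^2$, where $P$ is the orthogonal projection which averages a function over each of these intervals.

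Apply Definition \ref{D:Thick} to $g$, with the endpoints of the intervals as control points. We get $\widetilde g$, $q_i$, $s_i$, and we write $(\widetilde z,\widetilde h)=F\circ\widetilde g$. Since $z$ and $\widetilde z$ agree at the control points, $P\widetilde z'=Pz'$. By the Pythagorean theorem,
\[\|\widetilde z'-Pz'\|_2^2=\|\widetilde z'\|_2^2-\|Pz'\|_2^2<\eps^2,\]
and in the same way $\|z'-Pz'\|_2<\eps$. Thus $w=\widetilde z-z$ satisfies
\begin{equation}\label{E:close}
\int_0^1|w'|\le\|w'\|_2<2\eps.
\end{equation}

The other quantity in \eqref{E:box} is $\zeta=\widetilde h-h-z\wedge\widetilde z$. By \eqref{E:hor},
\[\zeta'=\widetilde z\wedge\widetilde z'-z\wedge z'-z'\wedge\widetilde z-z\wedge\widetilde z'=w\wedge(z'+\widetilde z'),\]
so $|\zeta'|\le2L|w|$ a.e. Put $\ell_i=q_i-q_{i-1}$ and $\beta_i=\int_{q_{i-1}}^{q_i}|w'|$. Both $w$ and $\zeta$ vanish at $q_{i-1}$. Hence $|w|\le\beta_i$ and $|\zeta|\le2L\beta_i\ell_i$ on $[q_{i-1},q_i]$. We have $\sum\ell_i=1$, and $\sum\beta_i<2\eps$ by \eqref{E:close}. So \eqref{E:alpha}, \eqref{E:box} and the Cauchy-Schwarz inequality give
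\[c\alpha\le\sum_i d\big(F(g(s_i)),F(\widetilde g(s_i))\big)
\le3\sum_i\Big(\beta_i+\sqrt{2L\beta_i\ell_i}\Big)\le6\big(\eps+\sqrt{L\eps}\big).\]
This is false for small $\eps$.\qed

\medskip
\noindent{\bf Proof of (b).} Let $X$ have the RNP and let $f:\HH\to X$ be Lipschitz. Consider the horizontal one-parameter subgroups $a_t=((t,0),0)$ and $b_t=((0,t),0)$. The difference quotients
\[A_t(x)=\frac{f(xa_t)-f(x)}t,\qquad B_t(x)=\frac{f(xb_t)-f(x)}t\]
are continuous and uniformly bounded. For every $x$ the map $s\mapsto f(xa_s)$ is Lipschitz, so $\lim_{t\to0}A_t(xa_s)$ exists for almost every $s$. Right translations preserve Lebesgue measure on $\HH=\R^3$. Hence, by Fubini's theorem, $A(x)=\lim_{t\to0}A_t(x)$ exists for almost every $x$.

Let $U$ be the unit cube. Then $A_t\to A$ in $L_1(U;X)$ by dominated convergence. Moreover,
\[\int_U\|A_t(xb_t)-A(x)\|\,dx\le\int_{Ub_t}\|A_t-A\|+\int_U\|A(xb_t)-A(x)\|\,dx\longrightarrow0.\]
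Here the first term tends to $0$ by dominated convergence, and the second by continuity of translations in $L_1$ (approximate $A$, on a bounded neighborhood of $U$, by continuous functions). So $A_t(x)-A_t(xb_t)\to0$ in $L_1(U;X)$, and likewise $B_t(xa_t)-B_t(x)\to0$. Adding these, we get
\[\frac{f(xa_tb_t)-f(xb_ta_t)}t=A_t(x)+B_t(xa_t)-B_t(x)-A_t(xb_t)\longrightarrow0\]
in $L_1(U;X)$. But $a_tb_t=((t,t),t^2)$ and $b_ta_t=((t,t),-t^2)$, so by \eqref{E:box} we have $d(xa_tb_t,xb_ta_t)\ge|t|/2$ for all $x$. Thus $f$ is not bilipschitz.\qed

\section{Proof of Theorem \ref{T:Markov}}\label{S:Markov}

Let $T$ be a thick family of $uv$-geodesics in $M$, rescaled so that $d_M(u,v)=1$. Extend each geodesic to $\R$ by the value $u$ for $t<0$ and $v$ for $t>1$. Suppose that \eqref{E:Markov} holds for some $p\in(0,\infty)$ and $\Pi<\infty$.

A {\it walk} consists of a finite family $\{g_\sigma\}_{\sigma\in S}$ in $T$, with repetitions allowed, and a right-continuous, time-inhomogeneous Markov process $\{\sigma_t\}_{t\in\R}$ on $S$, such that:
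\begin{itemize}
\item the process can jump only at the times of a fixed finite set $J\subset[0,1]$;
\item each $\sigma_t$ is uniformly distributed on $S$;
\item the path $Y_t=g_{\sigma_t}(t)$ is continuous, and hence $1$-Lipschitz.
\end{itemize}
A single geodesic is an example. Let $Y_t^j\in M$ be the position at time $t$ of a copy of the process forked at time $t-2^{-j}$. Put
\[\Phi_j=2^{jp}\int_0^1\EE\,d_M(Y_t,Y_t^j)^p\,dt,\qquad K=\sup_{\text{walks}}\ \sum_{j=0}^\infty\Phi_j.\]
We show that $K$ is finite and that $K\ge K+(\alpha/4)^{p+1}$, which is a contradiction.

\medskip
\noindent{\bf The supremum is finite.} Given a walk, $N\in\mathbb N$ and $\theta\in[0,1)$, let $t_n=(n+\theta)2^{-N}$. Apply \eqref{E:Markov} to the chain $Z_n=(n,\sigma_{t_n})$ on $\Z\times S$ and the map $f(n,\sigma)=g_\sigma(t_n)$. The sum on the right has at most $2^N+1$ nonzero terms, each at most $2^{-Np}$. On the left, keep the terms with $k=N-j$, $0\le j\le N$, and integrate over $\theta$. This gives
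\[2^{N-Np}\sum_{j=0}^N\Phi_j\le\Pi^p(2^N+1)2^{-Np}.\]
Letting $N\to\infty$, we get $K\le\Pi^p$.

\medskip
\noindent{\bf Refining a walk.} Fix a walk and $N\in\mathbb N$, and let $\delta<2^{-N}$ be a power of $2$. Apply Definition \ref{D:Thick} to each $g_\sigma$ with the control points $J\cup(\delta\Z\cap[0,1])$. We get a geodesic $\widetilde g_\sigma$ and a set $Q_\sigma=\{q_0,\dots,q_{m+1}\}$.

Define a new walk on $S\times\{0,1\}$, with $g_{(\sigma,0)}=g_\sigma$ and $g_{(\sigma,1)}=\widetilde g_\sigma$. Its first coordinate is the old process. Its second coordinate is a fair coin, tossed once initially and tossed again at each time $t$ with $t\in Q_{\sigma_t}$. The tosses are independent of each other and of the old process. This is a Markov process, uniformly distributed at each time, with jump times in $\bigcup_\sigma Q_\sigma$. Its path is continuous because $g_\sigma=\widetilde g_\sigma$ on $Q_\sigma\supset J$ for every $\sigma$. We mark the quantities of the new walk with a hat.

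For $t\in[q_{i-1},q_i)$ put
\[D_\sigma(t)=d_M(g_\sigma(t),\widetilde g_\sigma(t)),\qquad \ell_\sigma(t)=q_i-q_{i-1}.\]
The function $D_\sigma$ is $2$-Lipschitz and vanishes on $Q_\sigma$, so $D_\sigma\le\ell_\sigma\le\delta$. Thus the refinement moves $Y_t$ and each $Y_t^j$ by at most $\delta$, and
\begin{equation}\label{E:old}
\sum_{j=0}^N\widehat\Phi_j\longrightarrow\sum_{j=0}^N\Phi_j\qquad\text{as }\delta\to0.
\end{equation}

\medskip
\noindent{\bf The gain at small scales.} Let $t\in[0,1)$ lie outside $J+[0,\delta]$, so that the first coordinate cannot jump during $[t-\delta,t]$. For $\sigma\in S$ choose $j$ with $\ell_\sigma(t)\le2^{-j}<2\ell_\sigma(t)$. Then $2^{-j}\le\delta$, so $j>N$, and the interval $(t-2^{-j},t]$ contains a point of $Q_\sigma$.

On the event $\sigma_{t-\delta}=\sigma$, the new process and its copy forked at $t-2^{-j}$ therefore have, at time $t$, the same first coordinate $\sigma$ and independent coins. With conditional probability $\frac12$ their positions are at distance $D_\sigma(t)$. These events are disjoint for different $\sigma$ and have probability $1/|S|$ each, so
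\begin{equation}\label{E:gain}
\sum_{j>N}2^{jp}\,\EE\,d_M(\widehat Y_t,\widehat Y_t^j)^p\ge\frac1{|S|}\sum_{\sigma\in S}\frac12\left(\frac{D_\sigma(t)}{2\ell_\sigma(t)}\right)^p.
\end{equation}

Fix $\sigma$, and put $\ell_i=q_i-q_{i-1}$ and $L_i=D_\sigma(s_i)$. The interval of length $L_i/2$ centered at $s_i$ lies in $[q_{i-1},q_i]$, and $D_\sigma\ge L_i/2$ on it. By Jensen's inequality and \eqref{E:alpha},
\[\int_0^1\frac12\left(\frac{D_\sigma(t)}{2\ell_\sigma(t)}\right)^pdt\ge\sum_i\ell_i\left(\frac{L_i}{4\ell_i}\right)^{p+1}\ge\left(\frac\alpha4\right)^{p+1}.\]
The right-hand side of \eqref{E:gain} is at most $1$ for every $t\in[0,1)$, and the excluded times have measure at most $|J|\delta$. Integrating \eqref{E:gain}, we obtain
\[K\ge\sum_{j=0}^\infty\widehat\Phi_j\ge\sum_{j=0}^N\widehat\Phi_j+\left(\frac\alpha4\right)^{p+1}-|J|\delta.\]
Let $\delta\to0$ and use \eqref{E:old}. Then let $N\to\infty$ and take the supremum over all walks. We get $K\ge K+(\alpha/4)^{p+1}$, as required.\qed

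\end{document}
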